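\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\alp}{\mathbf{A}_{\ell,p}}
\newcommand{\mlp}{\mathbf{M}_{\ell,p}}
\newcommand{\glp}{G_{\ell,p}}
\newcommand{\slp}{\mathbb{S}^3_{\ell,p}}
\newcommand{\olp}{O_{\ell,p}(4)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}

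\title[Rigidity of quadratic algebras and three-spheres]{Quantum rigidity of differential quadratic algebras\\ and of noncommutative three-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landi and Pagani constructed the universal bialgebra of symmetries for a family of differential quadratic algebras in four generators. We compute its Hopf envelope for all non-degenerate parameters, and so for all non-degenerate Sklyanin algebras. It is commutative: its group is generated by the scalars and a Heisenberg group of order $64$. The associated quantum orthogonal group is a finite group of order $8$ or $16$. On a non-degenerate Connes--Dubois-Violette three-sphere this group accounts for every linear orthogonal Hopf coaction, whether or not a calculus is preserved. We also solve the Yang--Baxter equation in the whole family.
\end{abstract}

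\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

Quadratic algebras provide coordinates for many noncommutative spaces, and a basic question about such a space is which quantum groups act on it. Landi and Pagani \cite{LP} studied this question for the algebras $\alp$ with generators $x_0,\dots,x_3$ and relations
\[
x_\mu x_\nu=\ell_{\mu\nu}\,x_\nu x_\mu+p_{\mu\nu}\,x_{\nu'}x_{\mu'}
\]
(the notation is recalled below). The family contains Sklyanin algebras \cite{Sk} and the four-planes of Connes and Dubois-Violette \cite{CDV}. They equipped $\alp$ with a differential calculus, and their main theorem \cite[Thm.~5.5]{LP} gives generators and relations for the universal bialgebra $\mlp$ coacting on it. That theorem does not say how much symmetry remains once an antipode is required. The construction of matrix quantum groups from $\mlp$, and of an orthogonal quantum group for the three-spheres $\slp$, was left open in \cite[\S6]{LP}.

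We determine these quantum groups whenever the parameters are \emph{non-degenerate}, meaning that $\ell_{\mu\nu}\notin\{0,\pm1\}$ for $\mu\neq\nu$. Theorem~\ref{thm:main} states that the universal Hopf algebra coacting on the calculus is the commutative algebra $\cO(\glp)$, where $\glp$ is an extension of $\IZ_4\times\IZ_4$ by the scalars. There are no exceptional non-degenerate parameters. The coacting Hopf algebras need not be finite-dimensional or cosemisimple, and their antipodes need not be bijective.

The Yang--Baxter equation for $\mlp$, whose analysis was postponed in \cite{LP}, is solved in Proposition~\ref{prop:ybe}. All solutions are degenerate, and for each of them $\mlp$ has the Hilbert series of the algebra of functions on $4\times4$ matrices.

The last section concerns the spheres. The quotient $\olp$ proposed in \cite{LP} is always a Hopf algebra. For non-degenerate parameters it is the algebra of functions on a group of order $8$ or $16$ (Proposition~\ref{prop:orth}). For real parameters of Sklyanin type we then remove the calculus from the hypotheses: every linear orthogonal coaction factors through this finite group (Theorem~\ref{thm:sphere}). The $\theta$-spheres are homogeneous spaces of quantum orthogonal groups \cite{CDV,Va}. Lizzi, Stern and Vitale \cite{LSV} found evidence, within an $R$-matrix ansatz, that the other Connes--Dubois-Violette spheres are not. They asked whether more general quantum groups, possibly without a commutative limit, might change the answer. For linear orthogonal coactions on non-degenerate spheres, Theorem~\ref{thm:sphere} shows that they do not.

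The Heisenberg symmetry of these algebras is well known; see \cite[Prop.~2.1]{CS} and the references there. What we prove is that there is no further symmetry, classical or quantum. Among related results, Chirvasitu, Walton and Wang \cite{CWW} give presentations of universal Hopf algebras coacting on pairs of regular algebras, Sklyanin algebras included. Etingof and Walton \cite{EW} prove rigidity for semisimple Hopf actions on three-dimensional Sklyanin algebras, under a condition on the order of the translation. The iterated duals that we use come from Manin's construction of Hopf envelopes \cite{Ma}. The method of multiplying and intersecting eigenspaces of an intertwiner is familiar from quantum automorphism groups of graphs \cite{Ba}.

\section{The algebras $\alp$ and the bialgebras $\mlp$}

The field $\kk$ is algebraically closed of characteristic zero. Greek indices run over the Klein group $K=\{0,1,2,3\}$, in which $\mu+\mu=0$ and $1+2=3$. The letter $d$ denotes a non-zero element of $K$. Put $\sigma(1)=2$ and $\sigma(2)=\sigma(3)=1$. For $\mu\neq\nu$, the complementary pair of \cite{LP} is
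\[
(\mu',\nu')=\big(\mu+\sigma(\mu+\nu),\ \nu+\sigma(\mu+\nu)\big).
\]
References to \cite{LP} follow the numbering of its arXiv version.

\subsection{Generators and relations}
The parameter $\ell_{\mu\nu}$ depends only on $\mu+\nu$, and we write it as $\ell_{\mu+\nu}$. The conditions on the parameters are
\begin{equation}\label{par}
\ell_0=1,\qquad p_{\mu\nu}=-p_{\nu\mu},\qquad p_{\mu\nu}\,p_{\mu'\nu'}=\ell_{\mu+\nu}^2-1\quad(\mu\ne\nu).
\end{equation}
Let $V=\kk^4$, with basis $e_\mu$. We identify $V\ot V$ with $\Mat_4(\kk)$ by $e_\mu\ot e_\nu=E_{\mu\nu}$, so that the flip $\tau$ is transposition. For $e\in K$ let $W_e$ be the span of the $E_{\mu\nu}$ with $\mu+\nu=e$, and let $\pi_e$ be the projection onto $W_e$. The formula
\begin{equation}\label{R}
R(E_{\mu\nu})=\ell_{\mu+\nu}E_{\nu\mu}+p_{\mu\nu}E_{\nu'\mu'},
\end{equation}
with the last term omitted for $\mu=\nu$, defines an involution. The algebra $\alp$ is the tensor algebra of $V$ modulo the ideal generated by $\cI=\operatorname{im}(1-R)$.

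For an endomorphism $F$ of $V\ot V$ write $F(E_{\mu\nu})=\sum F_{\mu\nu}^{\alpha\beta}E_{\alpha\beta}$. A matrix $M$ over a bialgebra is \emph{multiplicative} if $\Delta M_{\mu\nu}=\sum M_{\mu\alpha}\ot M_{\alpha\nu}$ and $\varepsilon(M_{\mu\nu})=\delta_{\mu\nu}$. It then coacts on $V$ by $e_\mu\mapsto\sum M_{\mu\alpha}\ot e_\alpha$. The map $F$ is colinear (a comodule map) exactly when
\begin{equation}\label{FMM}
\sum_{\gamma,\eta}F_{\mu\nu}^{\gamma\eta}M_{\gamma\alpha}M_{\eta\beta}
=\sum_{\gamma,\eta}M_{\mu\gamma}M_{\nu\eta}F_{\gamma\eta}^{\alpha\beta}
\qquad\text{for all }\mu,\nu,\alpha,\beta .
\end{equation}
The bialgebra $\mlp$ is generated by a multiplicative matrix subject to \eqref{FMM} for $F=R$. By \cite[Prop.~5.2, Thm.~5.5]{LP}, it is universal among the bialgebras that coact on $\alp$ preserving the degree and compatibly with the calculus $(\Omega_{\ell,p},\mathrm d)$.

\begin{defi}
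The parameters are \emph{non-degenerate} if $\ell_1,\ell_2,\ell_3\notin\{0,\pm1\}$.
\end{defi}

\subsection{Examples}\label{sec:ex}
Up to rescaling the generators, the non-degenerate algebras with $\ell_2=\ell_1\ell_3$ are exactly the Sklyanin algebras whose parameters $\mathrm a,\mathrm b,\mathrm c$ avoid $0,\pm1$; see \cite[\S2.2.2]{LP}. These algebras are domains \cite{SS}.

For $\kk=\IC$ we call the parameters \emph{real} if the $\ell_d$ are real and the $p_{\mu\nu}$ purely imaginary. The Connes--Dubois-Violette planes depend on four numbers $\lambda_\mu$ of modulus one. By \cite[\S2.3.1]{LP} they have real parameters, with
\[
\ell_{\mu+\nu}=\frac{\lambda_\mu\lambda_{\mu'}+\lambda_\nu\lambda_{\nu'}}{\lambda_\mu\lambda_{\nu'}+\lambda_\nu\lambda_{\mu'}},\qquad \ell_2=\ell_1\ell_3 .
\]
They are non-degenerate when the $\lambda_\mu^2$ are distinct and $\lambda_\mu\lambda_\nu+\lambda_{\mu'}\lambda_{\nu'}\neq0$ for all $\mu\neq\nu$. This is a dense open condition.

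\subsection{The Yang--Baxter equation}
Call $d$ \emph{active} if $p_{\mu\nu}\neq0$ for some pair with $\mu+\nu=d$. If $d$ is inactive, then $\ell_d=\pm1$.

\begin{prop}\label{prop:ybe}
The relation $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$ holds if and only if one of the following conditions is satisfied:
\begin{enumerate}
\item[(i)] $p=0$;
\item[(ii)] $\ell_2=\ell_1\ell_3$, and $1$ is inactive;
\item[(iii)] $\ell_2=\ell_1\ell_3$, and both $2$ and $3$ are inactive.
\end{enumerate}
In these cases $\mlp$ has Hilbert series $(1-t)^{-16}$.
\end{prop}

\begin{proof}
Assume the relation, and write $p_d=p_{d0}$ and $e_{\mu\nu\eta}=e_\mu\ot e_\nu\ot e_\eta$. Since $R_{12}$ fixes $e_{00d}$, the vectors $R_{12}R_{23}e_{00d}$ are fixed by $R_{23}$. For $d=1,2,3$ they are
\begin{align*}
&\ell_1^2e_{100}+p_1p_3e_{212}-p_1(\ell_1e_{320}+\ell_3e_{302}),\\
&\ell_2^2e_{200}+p_2p_3e_{211}-p_2(\ell_2e_{310}+\ell_3e_{301}),\\
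&\ell_3^2e_{300}+p_2p_3e_{311}-p_3(\ell_3e_{210}+\ell_2e_{201}).
\end{align*}
The map $R$ exchanges the strictly upper and the strictly lower triangular matrices. Therefore
\[
p_1p_3=\ell_1p_1p_2=0,\qquad
p_1(\ell_1\ell_2-\ell_3)=p_2(\ell_1\ell_2-\ell_3)=p_3(\ell_1\ell_3-\ell_2)=0 .
\]
Translating all indices by $\mu$ preserves the form \eqref{R}, so the same equations hold with $p_d=p_{\mu+d,\mu}$ for every $\mu$. Any two pairs with different sums share an index. Hence, if $1$ is active, we find in turn that $3$ is inactive, that $\ell_1\ell_2=\ell_3=\pm1$, and that $2$ is inactive. This is (iii). If $1$ is inactive, then $\ell_1=\pm1$ and we get (i) or (ii).

For the converse it suffices to put $Q=R\tau$ in $C\ot C$, for a commutative algebra $C$ of endomorphisms of $V$. Then $Q_{12},Q_{13},Q_{23}$ commute, which gives the relation. In case (i), $Q$ is diagonal.

For a character $\chi$ of $K$, let $D=\diag(\chi(\mu))$. The matrix $(1\ot D)R(1\ot D)$ is again of the form \eqref{R}, with $\ell_d$ replaced by $\chi(d)\ell_d$. Since $D\ot D$ commutes with $R$, conjugation by $1\ot D\ot1$ shows that the new matrix satisfies the relation exactly when $R$ does. So we may assume $\ell_1=1$ in case (ii), and $\ell_1=\ell_2=\ell_3=1$ in case (iii).

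In case (ii), $p_{20}p_{31}=p_{30}p_{21}$. Thus $p_{\nu\mu}=\xi_\mu\eta_\nu$ for $\mu\in\{0,1\}$, $\nu\in\{2,3\}$ and suitable scalars $\xi_\mu,\eta_\nu$. Define $\xi e_\mu=\xi_\mu e_{\mu+1}$ and $\eta e_\nu=\eta_\nu e_{\nu+1}$, both zero on the remaining basis vectors. Let $f$ be the projection onto $\langle e_0,e_1\rangle$, and $\bar f=1-f$. Then $f,\xi,\eta$ commute, and
\[
Q=f\ot f+\bar f\ot\bar f+\ell_2(f\ot\bar f+\bar f\ot f)+\xi\ot\eta-\eta\ot\xi .
\]
In case (iii), $p_{10}p_{32}=0$, and after a translation $p_{32}=0$. Then $Q=1+p_{10}(\xi\ot\eta-\eta\ot\xi)$, where now $\xi\colon e_0\mapsto e_2$ and $\eta\colon e_1\mapsto e_3$ have rank one and commute.

The last assertion follows from a standard character argument (compare \cite{LPW}). The degree $n$ part of $\mlp$ is dual to the commutant of the symmetric group acting on $V^{\ot n}$ through $R$. The partial trace of $R$ is the identity, so a permutation with $c$ cycles has trace $4^c$. The representation is thus isomorphic to the one given by the flip, whose commutant has dimension $\binom{n+15}{15}$.
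\end{proof}

\begin{rem}\label{rem:theta}
The $\theta$-plane with complex coordinates $x_0+\ii x_1$ and $x_2+\ii x_3$ is in case (ii), with $\ell_2=\ell_3=\cos\theta$. It carries the noncommutative quantum groups of \cite{CDV}. The labelling matters here, because the calculus depends on it. With the labelling of \cite[\S2.3.3]{LP} both $1$ and $2$ are active for generic $\theta$, and the Yang--Baxter equation fails.
\end{rem}

\section{Comodules and rotations}\label{sec:rot}

Let $M$ be a multiplicative $4\times4$ matrix over an arbitrary Hopf algebra $H$. Its inverse is $S(M)$. Hence
\[
M^{(0)}=M,\qquad M^{(n+1)}=\big((M^{(n)})^{-1}\big)^t
\]
defines a sequence of multiplicative matrices, in which each term determines the preceding one. Let $V_n$ be $\kk^4$ with the coaction of $M^{(n)}$. We write $[m,n]$ for the comodule $V_m\ot V_n$, that is, for $\Mat_4(\kk)$ with the coaction $Y\mapsto (M^{(m)})^t\,Y\,M^{(n)}$. We shall use three standard facts.

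\begin{enumerate}
\item[(a)] The matrix product $[m,n]\ot[n+1,r]\to[m,r]$ and the trace $[n,n+1]\to\kk$ are colinear. The identity matrix is coinvariant in $[n+1,n]$. All this follows from the definition of $M^{(n+1)}$.

\item[(b)] If $f\colon B\ot X\to C$ is a colinear map of finite-dimensional comodules, then $\{y\in X: f(B\ot y)=0\}$ is a subcomodule. Indeed, it is the kernel of the colinear map $X\to B^*\ot B\ot X\to B^*\ot C$.

\item[(c)] Define the \emph{rotation} of a linear map $F$ by
\[
F^\circ(E_{\nu\beta})=\sum_{\mu,\alpha}F_{\mu\nu}^{\alpha\beta}E_{\mu\alpha}.
\]
Then $F\colon[m,n]\to[r,s]$ is colinear if and only if $F^\circ\colon[n,s+1]\to[m+1,r]$ is. To obtain $F^\circ$ from $F$, insert the identity matrix of $[m+1,m]$ on the left and take the trace on $[s,s+1]$. To recover $F$, insert the identity matrix of $[s+1,s]$ on the right and take the trace on $[m,m+1]$. Four rotations return $F$.
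\end{enumerate}

\begin{defi}
The \emph{class} of the entry $M_{\mu\alpha}$ is $\mu+\alpha\in K$. The matrix $M$ is \emph{split} if every product of two entries of different classes is zero.
\end{defi}

By \eqref{FMM}, $M$ is split if and only if all four projections $\pi_e$ are colinear on $[0,0]$.

\begin{lem}\label{lem:comm}
Let $M$ be split. Suppose that $F$ is colinear on $[0,0]$, and that the coefficient $F_{\mu\nu}^{\nu\mu}$ is non-zero and depends only on $\mu+\nu$. Then the entries of $M$ commute.
\end{lem}

\begin{proof}
Entries of different classes commute, since both products vanish. Let
\[
w=M_{\mu,\mu+\kappa}M_{\nu,\nu+\kappa}-M_{\nu,\nu+\kappa}M_{\mu,\mu+\kappa}.
\]
If $m$ is an entry of class other than $\kappa$, then $mw=0$. If $m$ has class $\kappa$, multiply \eqref{FMM} for $(\alpha,\beta)=(\nu+\kappa,\mu+\kappa)$ on the left by $m$. One term survives on each side, and we obtain $F_{\mu\nu}^{\nu\mu}\,mw=0$. So every entry of $M$ annihilates $w$ from the left. Since $S(M)M=1$, we conclude that $w=0$.
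\end{proof}

\section{Symmetries of $\alp$}\label{sec:sym}

Throughout this section the parameters are non-degenerate, and $M$ is a multiplicative matrix over a Hopf algebra $H$ such that $R$ is colinear on $[0,0]$. We show first that $M^{(2)}=M$, and then that $M$ is split.

\subsection{A Heisenberg basis}
Rescaling each $e_\mu$ by $t_\mu\ne0$ conjugates $M$ by a diagonal matrix, which does not affect either property. It multiplies $p_{\mu\nu}$ by $t_\mu t_\nu/t_{\mu'}t_{\nu'}$. These three ratios for $(\mu,\nu)=(d,0)$ can be prescribed at will. So, for any choice of square roots $s_d$ of $\ell_d^2-1\neq0$, we may assume
\begin{equation}\label{norm}
p_{\mu\nu}=\sgn(\mu-\nu)\,s_{\mu+\nu},
\end{equation}
where the sign refers to the usual order of $0,1,2,3$. Then
\[
R=\sum_e\ell_e\,\tau\pi_e+\sum_d s_dN_d ,
\]
where $N_d(E_{\mu\nu})=\sgn(\mu-\nu)E_{\nu'\mu'}$ if $\mu+\nu=d$, and $N_d$ vanishes on the other matrix units. Note that
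\begin{equation}\label{N}
N_d^2=-\pi_d,\qquad \tau N_d=-N_d\tau .
\end{equation}

The definition of the rotation gives
\begin{equation}\label{rot}
(\tau\pi_e)^\circ=\pi_e\tau,\qquad N_d^\circ=X_d\tau,\qquad
(\tau\pi_e)^{\circ\circ\circ}=\tau\pi_e,\qquad N_d^{\circ\circ\circ}=-\tau X_d ,
\end{equation}
where $X_d(E_{\mu'\nu})=\sgn(\mu-\nu)E_{\mu\nu'}$ for $\mu+\nu=d$. Explicitly,
\begin{equation}\label{X}
\begin{aligned}
X_1&\colon\ E_{30}\leftrightarrow E_{12},\quad E_{03}\leftrightarrow -E_{21},\\
X_2&\colon\ E_{30}\leftrightarrow E_{21},\quad E_{03}\leftrightarrow -E_{12},\\
X_3&\colon\ E_{20}\leftrightarrow E_{31},\quad E_{02}\leftrightarrow -E_{13},
\end{aligned}
\end{equation}
and each $X_d$ vanishes on the remaining matrix units. Put
\[
\Phi=\sum_e\ell_e\pi_e+\sum_ds_dX_d,\qquad \Psi=\sum_e\ell_e\pi_e-\sum_ds_dX_d .
\]
Rotating $R$ repeatedly, we obtain for every even $n\ge0$ colinear maps
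\begin{equation}\label{phipsi}
\phi=\Phi\tau\colon[n,n+1]\to[n+1,n],\qquad
\psi=\tau\Psi\colon[n+1,n+2]\to[n+2,n+1].
\end{equation}
Both are the identity on diagonal matrices.

To diagonalize $\Phi$ and $\Psi$, consider
\[
g=E_{01}+E_{10}+\ii E_{23}+\ii E_{32},\qquad h=E_{02}+E_{13}+\ii E_{20}-\ii E_{31},
\]
where $\ii^2=-1$. They satisfy
\[
hg=\ii gh,\qquad g^2=\diag(1,1,-1,-1),\qquad h^2=\ii\diag(1,-1,1,-1).
\]
Up to a scalar, $U_{(a,b)}=g^ah^b$ depends only on $(a,b)\in\Gamma=\IZ_4\times\IZ_4$. The sixteen matrices $U_v$ form a basis of $\Mat_4(\kk)$. They are traceless for $v\ne0$, and $U_vU_w$ is a non-zero multiple of $U_{v+w}$. The spaces $W_0,W_1,W_2,W_3$ correspond to $(a,b)\equiv(0,0),(1,0),(0,1),(1,1)$ modulo $2$.

Set $\epsilon(1)=-1$ and $\epsilon(3)=1$. We have $gh=E_{03}+E_{12}+E_{21}-E_{30}$. Applying \eqref{X} to the products of $h$ and $gh$ with $1,g^2,h^2,g^2h^2$, we find that $X_3$ multiplies $U_{(a,b)}\in W_2$ by $\epsilon(b)$. Likewise $X_1$ and $X_2$ multiply $U_{(a,b)}\in W_3$ by $\epsilon(a)$ and $\epsilon(b)$ respectively. The eigenvalue of $\Phi$ on $U_{(a,b)}$ is therefore
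\begin{equation}\label{eig}
\begin{array}{c|c|c|c}
W_0&W_1&W_2&W_3\\ \hline
1&\ell_1&\ell_2+\epsilon(b)s_3&\ell_3+\epsilon(a)s_1+\epsilon(b)s_2
\end{array}
\end{equation}
The eigenvalue of $\Psi$ on $U_v$ equals that of $\Phi$ on $U_{-v}$.

\subsection{The square of the antipode}
The map $\Phi$ can be singular, even for Sklyanin algebras, so we need to control the set $\Sigma=\{v\in\Gamma:\Phi U_v=0\}$. Note that $0\notin\Sigma$.

\begin{lem}\label{lem:Sigma}
If $\Sigma\neq\emptyset$, there are $u\in\Sigma$ and a subgroup $\Lambda\subset\Gamma$ such that
\[
\Sigma\subset u+\Lambda,\qquad \Sigma+\Sigma=2u+\Lambda,\qquad 2u\notin\Lambda .
\]
\end{lem}

\begin{proof}
We use \eqref{eig} and the fact that no $\ell_d$ or $s_d$ vanishes. The spaces $W_0$ and $W_1$ contribute nothing to $\Sigma$. The space $W_2$ contributes at most one pair $\{(0,b),(2,b)\}$, with $b$ odd. The space $W_3$ contributes at most one point $v$. Indeed, two zeros differing in one coordinate would force $s_1s_2=0$, and two zeros differing in both would force $\ell_3=0$.

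If $\Sigma=\{v\}$, take $u=v$ and $\Lambda=0$. Otherwise take $u=(0,b)$. If $\Sigma$ is the pair, let $\Lambda=\{0,(2,0)\}$. If $\Sigma$ consists of the pair and $v$, put $w=v-u$. Then $2w=(2,0)$ and $\Sigma=u+\{0,w,2w\}$, and we let $\Lambda$ be the cyclic group of order four generated by $w$. The three properties are immediate in each case.
\end{proof}

\begin{prop}\label{prop:S2}
One has $M^{(2)}=M$.
\end{prop}

\begin{proof}
Let $m+n$ be odd. Call a subset $A\subset\Gamma$ \emph{stable in $[m,n]$} if the matrices $U_v$ (for $m$ odd) or $U_v^t$ (for $m$ even), with $v\in A$, span a subcomodule of $[m,n]$. Intersections of stable sets are stable. Facts (a) and (b) of \S\ref{sec:rot} give two further rules.
\begin{enumerate}
\item[(P)] If $A$ is stable in $[m,n]$ and $B$ in $[n+1,r]$, then $A+B$ is stable in $[m,r]$.
\item[(Q)] If $A$ is stable in $[m,n]$ and $C$ in $[m,r]$, then $(C:A)=\{v:A+v\subset C\}$ is stable in $[n+1,r]$.
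\end{enumerate}
By (a), $\{0\}$ is stable in $[n+1,n]$ and $\Gamma\setminus\{0\}$ is stable in $[n,n+1]$. Write $\Sigma_0=\Sigma\cup\{0\}$. Taking kernels, preimages and images under the maps \eqref{phipsi}, we see that
\[
\begin{array}{ll}
-\Sigma,\ -\Sigma_0&\text{are stable in $[1,2]$ and in $[3,4]$},\\
\Sigma,\ \Sigma_0&\text{are stable in $[4,5]$},\\
\Gamma\setminus\Sigma_0&\text{is stable in $[5,4]$}.
\end{array}
\]
We claim that $\{0\}$ is stable in $[4,5]$. This is clear if $\Sigma=\emptyset$. Otherwise take $u$ and $\Lambda$ from Lemma~\ref{lem:Sigma}. The four cosets $ju+\Lambda$, $j\in\IZ_4$, are distinct. The following sets are then stable, each as a consequence of the earlier ones:
\[
\begin{array}{lll}
A=-\Sigma-\Sigma=2u+\Lambda&\text{in }[1,4]&\text{by (P)},\\
(A:A)=\Lambda&\text{in }[5,4]&\text{by (Q)},\\
C=-\Sigma_0-\Sigma_0+\Lambda=\{0,-u,2u\}+\Lambda\quad&\text{in }[1,4]\quad&\text{by (P)},\\
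(C:A)=\{0,u,2u\}+\Lambda&\text{in }[5,4]&\text{by (Q)},\\
(\Gamma\setminus\Sigma_0:\Lambda)=\Gamma\setminus(\{0,u\}+\Lambda)&\text{in }[5,4]&\text{by (Q)},\\
2u+\Lambda&\text{in }[5,4]&\text{by intersection},\\
-\Sigma+(2u+\Lambda)=u+\Lambda&\text{in }[3,4]&\text{by (P)}.
\end{array}
\]
The set $u+\Lambda$ does not meet $-\Sigma$. Applying $\psi$, we find that it is also stable in $[4,3]$. By (P), the set $3u+\Lambda$ is stable in $[4,3]$, and $(3u+\Lambda)+\Sigma=\Lambda$ is stable in $[4,5]$. Since $\Lambda\cap\Sigma_0=\{0\}$, the claim follows.

Thus the identity matrix spans a subcomodule of $[4,5]$, which $\phi$ maps isomorphically onto a trivial comodule. So $(M^{(4)})^tM^{(5)}=1$, that is, $M^{(6)}=M^{(4)}$. Each $M^{(n+1)}$ determines $M^{(n)}$, and hence $M^{(2)}=M^{(0)}$.
\end{proof}

\subsection{The projections $\pi_e$}
From now on the indices in $[m,n]$ matter only modulo $2$. In particular $[1,0]$ is a comodule algebra with colinear trace.

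\begin{lem}\label{lem:proj}
If $W_e$ is a subcomodule of $[1,0]$, then $\pi_e$ is colinear on $[1,0]$ and on $[0,0]$.
\end{lem}

\begin{proof}
The orthogonal space of $W_e$ for the form $\tr(YY')$ is $\ker\pi_e$, and it is a subcomodule by (b). So $\pi_e$ is colinear on $[1,0]$. By (c), $\pi_e^\circ$ is colinear on $[0,1]$. It takes values in the diagonal matrices, so $\phi\,\pi_e^\circ=\pi_e^\circ$. Hence $\pi_e^\circ\colon[0,1]\to[1,0]$ is colinear too, and (c) shows that $\pi_e$ is colinear on $[0,0]$.
\end{proof}

\begin{prop}\label{prop:split}
The matrix $M$ is split.
\end{prop}

\begin{proof}
The operator $T=\phi\psi-1=\Phi\Psi-1$ is colinear on $[1,0]$. Let $W_3^\pm\subset W_3$ be the $\pm1$ eigenspaces of $X_1X_2$. By \eqref{eig}, $T$ vanishes on $W_0$, and acts on $W_1$, $W_2$ and $W_3^\pm$ by the scalars
\[
\omega_1=s_1^2,\qquad \omega_2=s_2^2-s_3^2,\qquad \omega_\pm=s_3^2-(s_1\pm s_2)^2 .
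\]
We always have $\omega_1\neq0$ and $\omega_+\neq\omega_-$.

\emph{Case 1: the $s_d^2$ are not all equal.} We first check that one of $W_0,W_1,W_2$ is a full eigenspace of $T$.
\begin{itemize}
\item If $\omega_2\omega_+\omega_-\ne0$, then $W_0=\ker T$.
\item If $\omega_2=0$, then $s_1^2\neq s_2^2$. So $\omega_1-\omega_\pm=2s_1(s_1\pm s_2)\neq0$, and $W_1$ is an eigenspace.
\item If $\omega_2\neq0$ and $\omega_\pm=0$ for one choice of sign, then $(s_1\pm s_2)^2=s_3^2\neq0$. So $\omega_1-\omega_2=2s_1(s_1\pm s_2)\neq0$. The numbers $0,\omega_1,\omega_2$ are distinct, and $\omega_\mp$ equals at most one of them. Hence $W_1$ or $W_2$ is an eigenspace.
\end{itemize}
Since $W_eW_e=W_0$ for every $e$, the space $W_0$ is a subcomodule of $[1,0]$. By Lemma~\ref{lem:proj}, so is $W_1+W_2+W_3$. Let $C_\pm$ be the $\omega_\pm$-eigenspace of $T$ in the latter. The subcomodule $W_0C_\pm$ is the sum of $W_3$ and of those $W_d$, $d\in\{1,2\}$, for which $\omega_d=\omega_\pm$. Therefore $W_3=W_0C_+\cap W_0C_-$ is a subcomodule. Thus $\pi_0$ and $\pi_3$ are colinear on $[1,0]$ and on $[0,0]$.

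If $\omega_1\neq\omega_2$, then $T$ separates $W_1$ from $W_2$ inside the subcomodule $W_1+W_2$, and Lemma~\ref{lem:proj} finishes the argument. If $\omega_1=\omega_2$, then $s_2^2-s_1^2=s_3^2\neq0$. By \eqref{rot}, the colinear map $\pi_3\phi\colon[0,1]\to[1,0]$ is the rotation of
\[
F=\ell_3\tau\pi_3+s_1N_1+s_2N_2 .
\]
So $F$ is colinear on $[0,0]$. By \eqref{N}, $F^2=\ell_3^2\pi_3-s_1^2\pi_1-s_2^2\pi_2$. Hence both $\pi_1+\pi_2$ and $s_1^2\pi_1+s_2^2\pi_2$ are colinear on $[0,0]$, and so are $\pi_1$ and $\pi_2$.

\emph{Case 2: the $s_d^2$ are all equal.} Choose the square roots so that $s_1=s_2=s_3=s$, and put $\ell^2=1+s^2$. Then $s^{-2}T=\pi_1-\pi_3-2X_1X_2$, and
\[
s^{-2}T\Phi=\ell_1\pi_1-\ell_3\pi_3-3s(X_1+X_2)-2\ell_3X_1X_2 .
\]
By \eqref{X}, $X_1X_2\tau$ multiplies each matrix unit by a scalar. It is therefore the rotation of a map $J$ with $J=\pi_0J\pi_0$, and such a map commutes with $R$. The colinear map $s^{-2}T\phi$ is the rotation of
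\[
R'=\ell_1\tau\pi_1-\ell_3\tau\pi_3-3s(N_1+N_2)-2\ell_3J ,
\]
so $R'$ is colinear on $[0,0]$. Using \eqref{N} we compute
\begin{align*}
[R,R']&=2s\,\tau\,(-4\ell_1N_1-3\ell_2N_2+\ell_3N_3),\\
[R,R']^2&=4s^2\ell^2\,(16\pi_1+9\pi_2+\pi_3).
\end{align*}
The four $\pi_e$ are the spectral projections of this last operator, so they are colinear on $[0,0]$.
\end{proof}

\subsection{The Hopf envelope of $\mlp$}
Let $\glp\subset GL_4(\kk)$ be the group of matrices whose entries satisfy the relations of $\mlp$. We can now state the main result.

\begin{thm}\label{thm:main}
Suppose that $\ell_1,\ell_2,\ell_3\notin\{0,\pm1\}$.
\begin{enumerate}
\item[(i)] The Hopf envelope of $\mlp$ is the commutative Hopf algebra $\cO(\glp)$. In other words, every degree-preserving coaction of a Hopf algebra $H$ on $\alp$ that extends to $(\Omega_{\ell,p},\mathrm d)$ comes from a unique Hopf algebra map $\cO(\glp)\to H$.
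\item[(ii)] The group $\glp$ consists of the invertible matrices $\sum_\mu t_\mu E_{\mu,\mu+\kappa}$, with $\kappa\in K$, such that
\begin{equation}\label{G}
p_{\mu+\kappa,\nu+\kappa}\,t_\mu t_\nu=p_{\mu\nu}\,t_{\mu'}t_{\nu'}\qquad\text{for all }\mu\neq\nu .
\end{equation}
In the normalization \eqref{norm} it is generated by the scalars, $g$ and $h$. In particular $\glp/\kk^\times\cong\IZ_4\times\IZ_4$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be the image of the matrix of generators under a bialgebra map $\mlp\to H$. It is split by Proposition~\ref{prop:split}. Lemma~\ref{lem:comm}, applied to $F=R$, shows that its entries commute. Then $\det M$ is group-like, hence invertible, and $M$ defines a unique Hopf algebra map $\cO(GL_4)\to H$. This map factors through the coordinate ring of the closed subgroup scheme defined by the relations of $\mlp$. In characteristic zero that group scheme is reduced, by Cartier's theorem. This proves (i).

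Taking $H=\cO(\glp)$, we see that each element of $\glp$ has all its non-zero entries in one class $\kappa$. For such a matrix, \eqref{FMM} with $F=R$ reduces to \eqref{G}. Under \eqref{norm}, the matrices $g$ and $h$ satisfy \eqref{G}, with $\kappa=1$ and $\kappa=2$. For $\kappa=0$ the conditions are
\[
t_0t_1=t_2t_3,\qquad t_0t_2=t_1t_3,\qquad t_0t_3=t_1t_2 .
\]
Their solutions are the scalar multiples of $1,g^2,h^2,g^2h^2$. Hence $\glp=\bigcup_{v\in\Gamma}\kk^\times U_v$.
\end{proof}

\begin{rem}
The entries of $M$ commute over any field of characteristic zero, by extension of scalars. The hypothesis of the theorem cannot simply be omitted, as Remark~\ref{rem:theta} shows. We do not determine the Hopf envelope for degenerate parameters.
\end{rem}

\section{On symmetries of $\slp$}

When $\sum x_\mu^2$ is central, the sphere $\slp$ has coordinate algebra $\alp/\langle\sum x_\mu^2-1\rangle$. Centrality holds for the Connes--Dubois-Violette planes \cite[\S4]{LP}. In this section we keep the original generators, since rescaling them would change the quadratic form. A matrix is \emph{orthogonal} if $M^tM=MM^t=1$.

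\subsection{The quantum group $\olp$}
Let $\olp$ be the quotient of $\mlp$ by the two-sided ideal generated by the entries of $M^tM-1$ and $MM^t-1$. No centrality assumption on these entries is needed.

\begin{prop}\label{prop:orth}
For all parameters, $\olp$ is a Hopf algebra with $S(M)=M^t$, and it coacts on $\slp$ whenever the sphere is defined. For non-degenerate parameters it is the algebra of functions on the finite group $\glp\cap O(4,\kk)$. This group has order $16$ if there is $\kappa\ne0$ with $p_{\mu+\kappa,\nu+\kappa}=-p_{\mu\nu}$ for all $\mu,\nu$. Otherwise it is the group $\IZ_2^3$ of diagonal sign matrices of determinant one.
\end{prop}

\begin{proof}
The ideal is a bi-ideal, and $\sum x_\mu^2$ is coinvariant for the quotient. The anti-homomorphism $M_{\mu\nu}\mapsto M_{\nu\mu}$ of the free algebra preserves the orthogonality relations. Modulo these relations, it takes the $16\times16$ matrix $(M_{\mu\alpha}M_{\nu\beta})$ to its inverse. The relations of $\mlp$ say that this matrix commutes with $(R_{\mu\nu}^{\alpha\beta})$, and then so does its inverse. The anti-homomorphism therefore descends to $\olp$, where it is an antipode.

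For non-degenerate parameters Theorem~\ref{thm:main} shows that $\olp$ is commutative, so it equals $\cO(\glp\cap O(4,\kk))$. An element of this group has all $t_\mu=\pm1$. With $t=t_0t_1t_2t_3$, condition \eqref{G} reads $p_{\mu+\kappa,\nu+\kappa}=t\,p_{\mu\nu}$. For $\kappa=0$ this means $t=1$. For $\kappa\neq0$, a pair with $\mu+\nu=\kappa$ forces $t=-1$. Two different non-zero values of $\kappa$ cannot both occur, because the product of the corresponding elements would have $\kappa\ne0$ and $t=1$.
\end{proof}

\subsection{Coactions without a calculus}
A coaction on the algebra alone has to preserve $\cI$, but a priori it need not commute with $R$. For orthogonal coactions with real parameters we show that it does.

\begin{thm}\label{thm:sphere}
Let $\kk=\IC$, and let the parameters be real and non-degenerate, with $\ell_2=\ell_1\ell_3$. Let $M$ be an orthogonal multiplicative matrix over a Hopf algebra. Suppose that $x_\mu\mapsto\sum M_{\mu\nu}\ot x_\nu$ defines a coaction on the algebra $\alp$, or on the coordinate algebra of $\slp$. Then $M$ satisfies the relations of $\olp$. So the coaction factors through the finite group of Proposition~\ref{prop:orth}.
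\end{thm}

\begin{proof}
As $\alp$ is a domain (\S\ref{sec:ex}), no non-zero multiple of $\sum x_\mu^2-1$ is homogeneous. So under either hypothesis $\cI$ is the kernel of the multiplication map on $V\ot V$, and it is a subcomodule. Orthogonality gives $M^{(n)}=M$ for all $n$. Hence the form $\tr(YY')$ on $V\ot V$ is colinear, and so are the partial traces of colinear maps.

\emph{Step 1: a colinear involution.} For each $d$ let $(d',0')$ be the pair complementary to $(d,0)$, and put
\[
u^\pm=E_{d0}\pm E_{0d},\qquad v^\pm=E_{d'0'}\pm E_{0'd'},\qquad
a=\frac{p_{d0}}{1+\ell_d},\qquad b=\frac{p_{d'0'}}{1+\ell_d}.
\]
We omit the subscript $d$ on these and on the quantities below when no confusion can arise. The numbers $a,b$ are non-zero and purely imaginary. They satisfy $\ell_d=(1+ab)/(1-ab)$, and $ab\neq\pm1$.

The space $\cI$ is spanned by the vectors $u^--av^+$ and $v^--bu^+$. Its orthogonal space $\cI^\perp$ is spanned by $W_0$ and the vectors $v^+-au^-$ and $u^+-bv^-$. It is a subcomodule by (b), and it is complementary to $\cI$ because $a^2,b^2\neq1$. So the involution $\rho$ equal to $-1$ on $\cI$ and to $1$ on $\cI^\perp$ is colinear. It is the identity on $W_0$, and on $W_d$ it is given by
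\begin{equation}\label{rho}
\begin{aligned}
\rho u^-&=-y\,u^-+\hat y\,v^+,&\qquad \rho v^+&=y\,v^+-\hat y\,u^-,\\
\rho v^-&=-z\,v^-+\hat z\,u^+,&\qquad \rho u^+&=z\,u^+-\hat z\,v^-,
\end{aligned}
\end{equation}
where
\[
y=\frac{1+a^2}{1-a^2},\qquad \hat y=\frac{2a}{1-a^2},\qquad
z=\frac{1+b^2}{1-b^2},\qquad \hat z=\frac{2b}{1-b^2}.
\]
Here $y,z\in(-1,1)$ and $\hat y\hat z\neq0$. Put
\[
m_d=\frac{y+z}2=\frac{1-a^2b^2}{(1-a^2)(1-b^2)},\qquad c_d=\frac{z-y}2 .
\]
Then $0<|m_d|<1$. For $\mu+\nu=d$ we have $\rho_{\mu\nu}^{\nu\mu}=m_d$ and $\rho_{\mu\nu}^{\mu\nu}=\pm c_d$, with the plus sign exactly when $0\in\{\mu,\nu\}$. The next two steps show that $M$ is split.

\emph{Step 2: all $c_d$ vanish.} Then $a_d=\pm b_d$ for each $d$. By \eqref{rho}, for $\mu+\nu=d$,
\[
\rho(E_{\mu\nu})=m_dE_{\nu\mu}+\tilde p_{\mu\nu}E_{\nu+\tilde\sigma(d),\,\mu+\tilde\sigma(d)}
\]
with suitable scalars $\tilde p_{\mu\nu}$. If $a_d=b_d$, then $\tilde\sigma(d)=\sigma(d)$ and $m_d=\ell_d$. If $a_d=-b_d$, then $\tilde\sigma(d)=\sigma(d)+d$ and $m_d=1/\ell_d$.

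The self-map $\tilde\sigma$ of $\{1,2,3\}$ has no fixed point. If it were a permutation, it would differ from $\sigma$ exactly at $d=2$, or exactly at $d=1,3$. In both cases $\ell_2=\ell_1\ell_3$ would give $m_1m_2m_3=1$, which is impossible. So $\tilde\sigma$ consists of a $2$-cycle and a third point mapped into it. It is thus conjugate to $\sigma$ by an automorphism of $K$.

After relabelling the basis by this automorphism, $\rho$ has the form \eqref{R}. Conditions \eqref{par} follow from $\rho^2=1$ and $m_d\neq0$, and the parameters $m_d$ are non-degenerate. By Proposition~\ref{prop:split}, $M$ is split.

\emph{Step 3: some $c_d$ is non-zero.} The partial trace of $\rho$ over the second factor is
\[
1+\diag(c_1+c_2+c_3,\ c_1-c_2-c_3,\ c_2-c_1-c_3,\ c_3-c_1-c_2),
\]
which is not scalar. So $V=V'\oplus V''$, with non-zero subcomodules spanned by basis vectors. All components of $\rho$ with respect to this decomposition are colinear.

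We claim that $V'$ and $V''$ can be chosen two-dimensional. Suppose that $V'=\IC e_\mu$. Consider the component $V'\ot V''\to V'\ot V''$ of $\rho$, and the composite of components $V'\ot V''\to V''\ot V'\to V'\ot V''$. Their partial traces over the first factor are colinear maps on $V''$, which multiply $e_{\mu+d}$ by $\pm c_d$ and by $m_d^2$ respectively. If one of them is not scalar, then $V''$ decomposes further and we regroup the summands.

If both are scalar, then $c_d^2$ and $m_d^2$ are independent of $d$. Now
\[
(a_db_d)^2=\frac{(m_d-1)^2-c_d^2}{(m_d+1)^2-c_d^2},
\]
so each $a_db_d$ is one of the numbers $\pm(a_1b_1)^{\pm1}$. Hence each $|\ell_d|$ equals $|\ell_1|$ or $|\ell_1|^{-1}$. Together with $\ell_2=\ell_1\ell_3$ this forces $|\ell_1|=1$, a contradiction. The claim is proved.

So let $V'=\langle e_0,e_d\rangle$ and $V''=\langle e_{0'},e_{d'}\rangle$. The component of $\rho$ on $V'\ot V'$ has eigenvalue $1$ on $E_{00}$ and $E_{dd}$, eigenvalue $z$ on $u^+$, and eigenvalue $-y$ on $u^-$. These three numbers are distinct. Hence $\pi_0$ and $\tau$ are colinear on $V'\ot V'$.

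Write $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ for the block of $M$ on $V'$. By \eqref{FMM}, its entries commute and $AB=AC=BD=CD=0$. Orthogonality then shows that $f'=A^2=D^2$ is an idempotent, with $B^2=C^2=1-f'$. Moreover $A,D$ are multiples of $f'$, and $B,C$ are multiples of $1-f'$. The lines $\IC u^\pm$ are comodules with group-like elements $AD\pm BC$, whose product is $2f'-1$.

The same argument applies to $V''$ and the lines $\IC v^\pm$, and gives an idempotent $f''$. Since $\hat y\hat z\neq0$, the component $V'\ot V'\to V''\ot V''$ of $\rho$ restricts to isomorphisms $\IC u^\pm\cong\IC v^\mp$. The two pairs of group-like elements therefore coincide, and $f'=f''$.

This idempotent commutes with all entries of $M$. The entries of class $0$ are multiples of $f'$, those of class $d$ are multiples of $1-f'$, and the others vanish. Thus $M$ is split.

\emph{Step 4: conclusion.} By Lemma~\ref{lem:comm} with $F=\rho$, the entries of $M$ commute. They generate a commutative Hopf algebra, which by Cartier's theorem is $\cO(G')$ for an algebraic subgroup $G'\subset O(4,\IC)$. Every element of $G'$ preserves $\cI$ and has the form $\sum t_\mu E_{\mu,\mu+\kappa}$. Conjugating $R$ by the tensor square of such an element gives a matrix of the form \eqref{R}, with the same $\ell$ and the same space $\cI$. But $\cI$ determines the $a_d$ and $b_d$, and hence $p$. So $R$ is unchanged, and $G'\subset\glp$.
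\end{proof}

\begin{cor}
Consider a Connes--Dubois-Violette three-sphere for which the $\lambda_\mu^2$ are distinct and $\lambda_\mu\lambda_\nu+\lambda_{\mu'}\lambda_{\nu'}\neq0$ for all $\mu\neq\nu$. The universal orthogonal quantum group acting linearly on it is a finite group of order $8$ or $16$. Every linear orthogonal coaction has a non-constant coinvariant element, so the sphere is not a homogeneous space for any of them.
\end{cor}

\begin{proof}
The first assertion follows from \S\ref{sec:ex} and Theorem~\ref{thm:sphere}. For the second, let $\kappa$ be as in Proposition~\ref{prop:orth} if the order is $16$, and any non-zero index otherwise. The element $x_0^2+x_\kappa^2$ is invariant. It is not constant on the sphere, because the degree-two part of $\alp$ embeds in the coordinate algebra of the sphere and the $x_\mu^2$ are linearly independent in $\alp$.
\end{proof}

\end{document}
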